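\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ST}{\textsc{Steiner Tree}}
\newcommand{\SF}{\textsc{Steiner Forest}}
\newcommand{\UD}{\textsc{Unweighted Directed Steiner Tree}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{\centerline{#1}
\textbf{Input:} #2\\ \textbf{Solution:} #3}}\end{center}}

\title{Near-Optimal Approximation Schemes for Steiner Trees\\ with Few Steiner Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

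\begin{document}
\maketitle

\begin{abstract}
We consider \ST{} parameterized by the number $p$ of non-terminals in the optimum. Dvo\v{r}\'ak, Feldmann, Knop, Masa\v{r}\'ik, Toufar, and Vesel\'y gave a $(1+\eps)$-approximation in time $2^{O(p^2/\eps^4)}n^{O(1)}$ and conjectured that the exponent can be made linear in $p$. We prove their conjecture with a deterministic algorithm running in time $2^{O(p/\eps)}n^{O(1)}$. The same bound holds for \UD{}, and for \SF{} with $p+c$ in place of $p$, where $c$ is the number of components. For \ST{} and fixed $\eps$, we use the recent subexponential exact algorithms to go below the conjectured bound, to $2^{o(p)}n^{O(1)}$.

We also prove lower bounds. The exponent cannot be $(p/\eps)^{1-\delta}$ under the Satisfiability Hypothesis, and it cannot be $o(p/\eps)$ unless \SC{} of unbounded width is solvable in subexponential time. Finally, we find the threshold for the method of contracting a partial solution. For small $\eps$, randomized polynomial time suffices to leave $(1/\ee+o(1))\,p/\eps$ terminals, and the constant $1/\ee$ is optimal unless $\mathsf{NP}=\mathsf{RP}$.
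\end{abstract}

\section{Introduction}

An instance of \ST{} consists of an undirected graph $G=(V,E)$ with nonnegative edge weights $w$ and a set $R\subseteq V$ of \emph{terminals}. The task is to find a lightest tree containing $R$. The vertices outside $R$ are the \emph{Steiner vertices}. The problem is $\mathsf{APX}$-hard, and it is $\mathsf{W[2]}$-hard when parameterized by the number $p$ of Steiner vertices in the optimum. Dvo\v{r}\'ak, Feldmann, Knop, Masa\v{r}\'ik, Toufar, and Vesel\'y~\cite{source} showed that approximation and parameterization together overcome both obstacles.

As in their work, an \emph{approximation scheme} receives an integer $p$ and a number $\eps\in(0,1]$. It must return a solution of weight at most $(1+\eps)w(T)$ for every solution $T$ with at most $p$ Steiner vertices. The returned solution may use more Steiner vertices. The scheme of~\cite{source} takes time $2^{O(p^2/\eps^4)}n^{O(1)}$, and we know of no later improvement. Its authors conjectured that an exponent linear in $p$ is possible, and asked for lower bounds. Our main result confirms the conjecture and makes the exponent linear in $1/\eps$ as well.

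\begin{thm}\label{thm:ST}
\ST{} has a deterministic approximation scheme with running time $9^{p/\eps}n^{O(1)}$.
\end{thm}

The conjecture was also made for \UD{}, where we seek an arborescence with the fewest arcs that reaches all terminals from a given root. Here the bound of~\cite{source} is $2^{p^2/\eps}n^{O(1)}$.

\begin{thm}\label{thm:dir}
\UD{} has a deterministic approximation scheme with running time $2^{p/\eps}n^{O(1)}$.
\end{thm}

In \SF{} only prescribed pairs of terminals have to be connected. An approximation scheme now also receives an integer $c$, and competes with forests having at most $p$ Steiner vertices and at most $c$ components. The previous running time was $(2c)^{O((p+c)^2/\eps^4)}n^{O(1)}$~\cite{source}.

\begin{thm}\label{thm:SF}
\SF{} has a deterministic approximation scheme with running time $2^{O((p+c)/\eps)}n^{O(1)}$.
\end{thm}

Is a linear exponent the end of the story? The Exponential Time Hypothesis (ETH) was recently refuted (see~\cite{openai,SH}), and Hajiaghayi and Mittal~\cite{HM} went on to solve \ST{} in time subexponential in the number of \emph{vertices}. For fixed $\eps$ we transfer this saving to the much smaller parameter $p$. This is our only result that depends on these new algorithms, which are so far available as preprints.

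\begin{thm}\label{thm:sub}
For every fixed $\eps>0$ there is $\gamma>0$ such that \ST{} has a deterministic approximation scheme with running time $2^{O(p/(\log p)^{\gamma})}n^{O(1)}$ for $p\ge2$. The degree of the polynomial does not depend on $\eps$.
\end{thm}

Little more can be expected. The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt has survived the refutation of ETH. It is equivalent to the statement that, for every $\delta>0$, 3-SAT formulas of size $m$ cannot be decided in time $2^{O(m^{1-\delta})}$~\cite{SH}.

\begin{thm}\label{thm:lower}
Statements (1) and (3) hold both for \ST{} with unit weights and for \UD{}.
\begin{enumerate}
\item[(1)] Assume SH, and fix $\delta>0$ and $s\ge0$. No approximation scheme runs in time $2^{O((p/\eps)^{1-\delta})}n^{O(1)}$, even on inputs with $1/\eps=\Theta(p^s)$.
\item[(2)] Statement (1) holds for \SF{} with $c$ in place of $p$, even without Steiner vertices.
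\item[(3)] Suppose that an approximation scheme runs in time $2^{o(1/\eps)}n^{a}$ for each fixed $p$, where $a$ is independent of $p$. Then, for every $\eta>0$, \SC{} with $N$ elements and $m$ sets is solvable in time $O(2^{\eta N})\cdot m^{O(1)}$.
\end{enumerate}
\end{thm}

By (1), neither $p$ nor $1/\eps$ can appear in the exponent with a power below one, even at the price of a higher power of the other. By (3), running time $2^{o(p/\eps)}n^{O(1)}$ would refute the Log-Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT}, which remains open~\cite{CMZ}.

Our algorithms call an exact solver many times. The algorithm of~\cite{source} calls it only once, after contracting in polynomial time a partial solution that leaves $O(p^2/\eps^4)$ terminals. For \ST{} we determine the limit of this approach, including the leading constant. A \emph{partial solution} is an edge set $H$. It \emph{leaves $\tau$ terminals} if $\tau$ components of $(V,H)$ meet $R$. Its \emph{value} is the minimum of $w(H)+w(H')$ over all $H'$ such that $H\cup H'$ connects $R$.

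\begin{thm}\label{thm:threshold}
\begin{enumerate}
\item[(1)] Given $p\ge1$ and $\eps$, a randomized polynomial time algorithm computes a partial solution that leaves at most
\[
\frac{p+O(\sqrt p)}{\ee\,\eps}+O(p)
\]
terminals. Its expected value is at most $(1+\eps)w(T)$ for every Steiner tree $T$ with at most $p$ Steiner vertices.
\item[(2)] Let $0<\gamma<1/\ee$, and fix a sufficiently small $\eps>0$. Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial time algorithm with this guarantee on the value always leaves at most $\gamma p/\eps$ terminals.
\end{enumerate}
\end{thm}

For bounded $p$ one can try all sets of $p$ Steiner vertices. So (1) achieves $\gamma p/\eps$ terminals for every $\gamma>1/\ee$ once $\eps$ is small enough, and $1/\ee$ is a threshold.

\subsection{Used techniques}

For Theorems~\ref{thm:ST} and~\ref{thm:SF} we start from a minimum spanning tree on the terminals and cut its sorted edge list into blocks of $\tau$ edges. From the lightest block to the heaviest, we delete a block and reconnect the pieces optimally. Each repair is an instance with at most $\tau+1$ terminals. We show that it loses only $p$ times the longest edge of the block. That edge is no longer than the average edge of the next block, so the total loss is an $O(p/\tau)$ fraction of the optimum. The charging uses the loss of a Steiner tree, in the spirit of Robins and Zelikovsky~\cite{RZ}. Splitting an instance into blocks that are solved exactly is known from exponential time approximation of \SC{}~\cite{CKW}, and Theorem~\ref{thm:dir} is a direct application of that idea.

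For Theorem~\ref{thm:sub} we adapt the sparsifier for \SC{} of Chen, Mao, and Zhang~\cite{CMZ} to the components of Borchers and Du~\cite{BD}. To account for connectivity, we replace their canonical covers by the representative families of~\cite{BCKN,FLPS}.

For Theorem~\ref{thm:threshold} we contract stars, as in~\cite{source}, but we sample them from a linear program, as in the iterative rounding of Byrka et al.~\cite{BGRS}. Our program is a discretized Eisenberg--Gale program~\cite{EG} in which every terminal spends money at the same rate. Each Steiner vertex then causes loss at rate at most one, whatever the scale of the weights. The matching hardness iterates a hypothetical algorithm, following Feige's argument for maximum coverage~\cite{Feige}.

\subsection{Related work}

The scheme of~\cite{source} was studied experimentally in~\cite{HKM}, and the survey~\cite{survey} describes the wider area. Trade-offs between exponential time and logarithmic approximation ratios for \SC{} and directed Steiner trees appear in~\cite{CKW,CHK}. Since the refutation of ETH, subexponential algorithms have been obtained for \ST{} in terms of $|V|$~\cite{HM} and for \SC{} with sets of sublogarithmic size~\cite{CMZ}. Neither gives a bound in terms of $p$, because the input may have arbitrarily many unused Steiner vertices and arbitrarily large stars.

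\section{Preliminaries}

Weights are nonnegative integers, $n$ is the input length, and $d$ is the shortest path distance. Undirected input graphs are assumed connected, since components can be treated separately. A solution contains every terminal, possibly as an isolated vertex. We write $z^+=\max\{z,0\}$.

\subsection{Partitions and spanning forests}

For a partition $\Pi$ of $R$, the graph $G/\Pi$ arises by identifying each class into one terminal. Edges keep their identities and weights. For a set $B$ of edges or of terminal pairs, $\langle B\rangle$ is the partition of $R$ given by the components of $(V,B)$. The finest common coarsening of $\Pi$ and $\Gamma$ is $\Pi\vee\Gamma$.

Let $\kappa(H)$ be the number of components of $H$, and let $H_\theta$ be the spanning subgraph formed by the edges of weight at most $\theta$. We use two standard facts. The first follows from Kruskal's algorithm, and the second is submodularity of the graphic rank function.
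\begin{enumerate}
\item[(F1)] A minimum spanning forest of $H$ has weight $\int_0^\infty(\kappa(H_\theta)-\kappa(H))\,d\theta$.
\item[(F2)] Let $H'$ arise from $H$ by adding edges and identifying vertices. Any further identification of vertices lowers $\kappa(H')$ by at most as much as it lowers $\kappa(H)$.
\end{enumerate}

\subsection{Exact algorithms}

For $X\subseteq R$, let $\st(X)$ be the least weight of a tree containing $X$. With $k$ terminals, all these values can be computed in time $3^kn^{O(1)}$~\cite{DW}. The same time suffices for \SF{}. Call $X$ closed if it contains both or neither terminal of each pair. The optimum for closed $X\ne\emptyset$ satisfies $f(X)=\min_Y(\st(Y)+f(X\setminus Y))$, over nonempty closed $Y\subseteq X$, with $f(\emptyset)=0$.

\ST{} can also be solved in time $(2+\delta)^kn^{O_\delta(1)}$ for any $\delta>0$~\cite{Fuchs}. \UD{} can be solved in time $2^kn^{O(1)}$ by the algorithm of Nederlof~\cite{Ned}, as used in~\cite{source}.

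\subsection{Reducing set cover to Steiner tree}

Given a set family $\cF$ on $N\ge1$ elements, let $G(\cF)$ have a root terminal, a terminal for each element, and a Steiner vertex for each set. Each set is joined by unit edges to the root and to its elements. In the directed version, edges point from the root to the sets and from the sets to the elements. Counting vertices gives the following in both versions.

\begin{obs}\label{obs:cover}
A cover with $t$ sets gives a solution of $G(\cF)$ with $t$ Steiner vertices and weight $N+t$. Conversely, the Steiner vertices of any connected subgraph containing all terminals form a cover. If there are $t$ of them, the subgraph has weight at least $N+t$.
\end{obs}

\section{The weighted undirected Steiner forest and Steiner tree problems}\label{sec:main}

We treat both problems together. \ST{} is the case $c=1$, with one terminal paired with all others.

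\problem{\SF}{A graph $G$ with edge weights $w$, and a list of vertex pairs whose union is $R$.}{A forest in $G$ in which the two terminals of each pair are connected.}

\subsection{Algorithm description}

Let $k=|R|\ge2$, and let $\tau\ge c$ be an integer. Compute a minimum spanning tree $M$ of the complete graph on $R$ with lengths $d$. Number its edges so that $d(e_1)\ge\dots\ge d(e_{k-1})$. Split them into blocks $M_0,\dots,M_K$, where $M_i=\{e_j: i\tau<j\le(i+1)\tau\}$. Let $\Theta_i=d(e_{i\tau+1})$ be the largest length in $M_i$.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Let $\Pi_K$ be the partition of $R$ into singletons.
\item For $i=K,K-1,\dots,1$, set $\Sigma_i=\Pi_i\vee\langle M_0\cup\dots\cup M_{i-1}\rangle$. Compute a Steiner tree $B_i$ for all terminals of $G/\Sigma_i$, and set $\Pi_{i-1}=\Pi_i\vee\langle B_i\rangle$.
\item In round $0$, compute a Steiner forest $B_0$ for the images of the pairs in $G/\Pi_0$.
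\item Return a spanning forest of $B_0\cup\dots\cup B_K$.
\end{enumerate}

\begin{lem}\label{lem:inv}
The output is feasible, and the instance of each round has at most $\tau+1$ terminals. For $i\ge1$ we have $\Sigma_i\vee\langle M_i\rangle=\Sigma_i\vee\langle B_i\rangle=\{R\}$.
\end{lem}

\begin{proof}
We have $\Sigma_i\vee\langle B_i\rangle=\{R\}$ because $B_i$ connects the terminals of $G/\Sigma_i$. It follows that
\[
\Pi_i\vee\langle M_0\cup\dots\cup M_i\rangle=\{R\}\qquad(0\le i\le K).
\]
Indeed, for $i=K$ this holds because $M$ is spanning, and for $i<K$ the left side equals $\Sigma_{i+1}\vee\langle B_{i+1}\rangle$. Thus the at most $\tau$ edges of $M_i$ connect all classes of $\Sigma_i$, or of $\Pi_0$ if $i=0$. This bounds the number of classes by $\tau+1$. Each class of $\Pi_0$ is connected by $B_1\cup\dots\cup B_K$, so the output is feasible.
\end{proof}

\subsection{Analysis}

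Fix a feasible forest $F$ with at most $p$ Steiner vertices and at most $c$ components. For a partition $\Pi$ of $R$, put $\kappa_\theta(\Pi)=\kappa(F_\theta/\Pi)$ and $\kappa_\infty(\Pi)=\kappa(F/\Pi)$. Our potential $\phi(\Pi)$ is the weight of a minimum spanning forest of $F/\Pi$.

Let $o_i$ be the optimum of the instance in round $i$. Then $\phi(\Pi_K)=w(F)$ and $o_0\le\phi(\Pi_0)$. The next lemma pays for the other rounds by the decrease of the potential. It does not require the trees $B_i$ to be optimal.

\begin{lem}\label{lem:round}
For $i\ge1$, let $c_i=\kappa_\infty(\Pi_i)-\kappa_\infty(\Pi_{i-1})$. Then
\[
o_i\le\phi(\Pi_i)-\phi(\Pi_{i-1})+(p+c_i)\,\Theta_i .
\]
\end{lem}

\begin{proof}
Write $\Theta=\Theta_i$ and $\Sigma=\Sigma_i$. Take a minimum spanning forest of $F_\Theta/\Sigma$. By Lemma~\ref{lem:inv}, its components that contain terminals can be joined by at most $\kappa_\Theta(\Sigma)-1$ shortest paths corresponding to edges of $M_i$. Each has length at most $\Theta$. By (F1),
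\begin{equation}\label{eq:up}
o_i\le\int_0^\Theta\bigl(\kappa_\theta(\Sigma)-\kappa_\Theta(\Sigma)\bigr)d\theta+\Theta\bigl(\kappa_\Theta(\Sigma)-1\bigr)=\int_0^\Theta\bigl(\kappa_\theta(\Sigma)-1\bigr)d\theta .
\end{equation}

Let $\Delta_\theta=\kappa_\theta(\Pi_i)-\kappa_\theta(\Pi_{i-1})$. This is the number of components that $F_\theta/\Pi_i$ loses when we identify according to $\langle B_i\rangle$. We apply (F2) twice. Comparing with $F/\Pi_i$ gives $\Delta_\theta\ge c_i$. Comparing with $F_\theta/\Sigma$ gives
\[
\Delta_\theta\ge\kappa_\theta(\Sigma)-\kappa_\theta(\Sigma\vee\langle B_i\rangle)=\kappa_\theta(\Sigma)-\kappa_\theta(\{R\})\ge\kappa_\theta(\Sigma)-1-p,
\]
since $F/\{R\}$ has at most $p+1$ vertices. Hence, by (F1),
\[
\phi(\Pi_i)-\phi(\Pi_{i-1})=\int_0^\infty(\Delta_\theta-c_i)\,d\theta\ge\int_0^\Theta\bigl(\kappa_\theta(\Sigma)-1-p-c_i\bigr)d\theta .
\]
Together with \eqref{eq:up}, this proves the lemma.
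\end{proof}

\begin{lem}\label{lem:total}
We have $\displaystyle\sum_{i=0}^K o_i\le\Bigl(1+\frac{2(p+c-1)}{\tau-c+1}\Bigr)w(F)$.
\end{lem}

\begin{proof}
The case $K=0$ is trivial, so let $K\ge1$. The numbers $c_i$ are nonnegative and sum to at most $c-1$. Summing Lemma~\ref{lem:round} and adding $o_0\le\phi(\Pi_0)$ gives
\[
\sum_{i\ge0}o_i\le w(F)+(p+c-1)\sum_{i\ge1}\Theta_i .
\]
Double each tree of $F$ and shortcut its Euler tour. This yields a forest on $R$ with at least $k-c$ edges and length at most $2w(F)$. The edges $e_c,\dots,e_{k-1}$ are the first $k-c$ edges chosen by Kruskal's algorithm, so they form a shortest forest with $k-c$ edges. Thus $\sum_{j\ge c}d(e_j)\le2w(F)$.

For $i\ge1$, the last $\tau-c+1$ edges of $M_{i-1}$ have index at least $c$ and length at least $\Theta_i$. Therefore $(\tau-c+1)\sum_{i\ge1}\Theta_i\le2w(F)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ST} and~\ref{thm:SF}]
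If $p=0$ and $c=1$, a minimum spanning tree of $G[R]$ suffices. Otherwise take $\tau=\lceil2(p+c-1)/\eps\rceil+c-1$ and solve every round exactly. By Lemma~\ref{lem:total}, the output has weight at most $(1+\eps)w(F)$. There are fewer than $k$ rounds, each taking time $3^{\tau+1}n^{O(1)}$. For $c=1$ this is $9^{p/\eps}n^{O(1)}$.
\end{proof}

\subsection{Subexponential time for fixed $\eps$}

By Lemma~\ref{lem:total}, it is enough to solve each round approximately. We do so in time subexponential in the number of terminals, using three known results.

\begin{enumerate}
\item[(A)] \cite{BD} Let $r=2^j$ with $j\ge1$. There is a connected hypergraph on $R$ whose hyperedges $C$ have size at most $r$ and satisfy $\sum_C\st(C)\le(1+1/j)\,\st(R)$.
\item[(B)] \cite[Lemma 3.4]{CMZ} Let $\cH$ be an $\ell$-uniform hypergraph on $m$ vertices with $0<|\cH|\le\binom b\ell$ edges, where $b\ge\ell$. In time $|\cH|\,m^{O(1)}$ one can compute at most $|\cH|$ vertex lists, each of size at most $b$, with the following property. Every set of at least $\ell$ vertices, all of whose $\ell$-subsets are edges, lies in one of the lists.
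\item[(C)] \cite[Theorem 1.1]{HM} \ST{} on $N$ vertices, with integer weights of at most $\sqrt N$ bits, can be solved deterministically in time $2^{O(N\log\log N/\sqrt{\log N})}$.
\end{enumerate}

\begin{lem}\label{lem:subk}
Fix $\eps\in(0,1]$ and let $r=2^{\lceil1/\eps\rceil}$. \ST{} with $k\ge2$ terminals can be approximated within $1+3\eps$ in time $2^{O_\eps(k/(\log k)^{1/(5r)})}n^{O(1)}$.
\end{lem}

\begin{proof}
We may assume that $k$ is large in terms of $\eps$. Let $C_1,\dots,C_m$ be the subsets of $R$ of size between $2$ and $r$, so $m\le k^r$. For each, compute an optimal tree in the metric closure. Suppressing vertices of degree two, we may assume that it has at most $r$ vertices outside $C_i$.

A \emph{hypertree} is a family of these sets that connects $R$ and has $\sum_C(|C|-1)=k-1$. Give $C_i$ the cost $2^{m+1}\st(C_i)+2^i$, so that distinct families have distinct costs. Let $\cT$ be the cheapest hypertree. Any connected hypergraph becomes a hypertree by shrinking and discarding hyperedges, and $\st$ is monotone. So (A) gives $\sum_{C\in\cT}\st(C)\le(1+\eps)\st(R)$.

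\emph{Listing the small subfamilies of $\cT$.}
We work in $\mathbb F_2[x_t:t\in R]/(x_t^2:t\in R)$, the exterior algebra of $\mathbb F_2^R$. Here a product of forms $x_s+x_t$ is nonzero exactly when the corresponding edges $st$ are distinct and form a forest. For each set $C$ fix $s\in C$, and put $\omega_C=\prod_{t\in C\setminus\{s\}}(x_s+x_t)$. For a family $P$, put $\omega_P=\prod_{C\in P}\omega_C$. Then $\omega_C^2=0$, and $P$ is a hypertree if and only if $\omega_P$ is nonzero of degree $k-1$.

Let $g=(\log k)^{1/(4r)}$ and $\ell=\lfloor k/(rg)\rfloor$. Note that $|\cT|\ge(k-1)/(r-1)\ge\ell$. Start with $\cH_0=\{\emptyset\}$. For $i=1,\dots,\ell$, scan the candidates $P'\cup\{C\}$ with $P'\in\cH_{i-1}$ and $C\notin P'$ by increasing cost. Put a candidate $P$ into $\cH_i$ unless $\omega_P$ is spanned by the vectors of the earlier members of $\cH_i$. All vectors have degree at most $r\ell$, so
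\[
|\cH_i|\le D:=\sum_{j\le r\ell}\binom kj\le\Bigl(\frac{\ee k}{r\ell}\Bigr)^{r\ell}\le(6g)^{r\ell}\le(6g)^{k/g}.
\]
Gaussian elimination computes these families in time $(Dmn)^{O(1)}$.

We claim that $\cH_i$ contains every $P\subseteq\cT$ with $|P|=i$. By induction, $P$ is a candidate. If it is rejected, then $\omega_P$ is a sum of vectors $\omega_{P'}$ of cheaper families. By homogeneity we may take them all of the same degree as $\omega_P$. Multiplying by $\omega_{\cT\setminus P}$ shows that $\omega_{P'}\,\omega_{\cT\setminus P}\ne0$ for one of them. Then $P'\cup(\cT\setminus P)$ is a hypertree cheaper than $\cT$, a contradiction.

\emph{Solving small instances.}
Apply (B) to $\cH_\ell$ with $b=\ell\lceil(6g)^r\rceil$. This is allowed because $\binom b\ell\ge(b/\ell)^\ell\ge D$. We obtain at most $D$ lists, and one of them contains $\cT$. For each list, restrict the metric closure to $R$ and the vertices of the listed trees. This graph has $N\le k+rb=O_\eps(k(\log k)^{1/4})$ vertices.

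Let $L$ be the length of a minimum spanning tree on $R$, so that $\st(R)\le L\le2\,\st(R)$. We may assume $L>0$. Delete the edges longer than $2L$, and round the others up to multiples of $\eps L/N$. In these units the weights have $O_\eps(\log N)$ bits, and rounding adds at most $2\eps\,\st(R)$ to any tree. Solve each instance by (C), and return the lightest tree found. The list containing $\cT$ gives weight at most $(1+3\eps)\st(R)$.

The total time is $D^{O(1)}\,2^{O_\eps(k\log\log k/(\log k)^{1/4})}n^{O(1)}$. This is within the stated bound, since $\log D=O(k\log g/g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Run Algorithm 1 with $\tau=\lceil2p/\eps\rceil$, using Lemma~\ref{lem:subk} in every round. Each round has $O_\eps(p)$ terminals. By Lemma~\ref{lem:total}, the ratio is at most $(1+3\eps)(1+\eps)\le1+7\eps$. It remains to rescale $\eps$.
\end{proof}

\section{The unweighted directed Steiner tree problem}

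\problem{\UD}{A digraph $G$, a set $R$ of terminals, and a root $r\in R$.}{An arborescence in $G$ that is rooted at $r$ and contains $R$. Its weight is its number of arcs.}

Every solution pays one arc for each terminal other than the root. We may therefore pass through terminals for free, and any division into blocks works.

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $k=|R|-1$ and $\tau=\max\{1,\lceil p/\eps\rceil\}$. Let $T$ be a solution with $p'\le p$ Steiner vertices, so that $w(T)=k+p'$. Split $R\setminus\{r\}$ into $\lceil k/\tau\rceil$ blocks $R_i$ of size at most $\tau$.

Form $G_i$ by deleting the terminals outside $R_i\cup\{r\}$, and adding an arc $uv$ whenever $G$ has a path from $u$ to $v$ whose inner vertices were all deleted. For $S\subseteq V\setminus R$, the block $R_i$ is reachable from $r$ in $G_i[R_i\cup\{r\}\cup S]$ if and only if it is reachable from $r$ in $G[R\cup S]$.

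Solve $G_i$ exactly in time $2^\tau n^{O(1)}$. An arborescence with Steiner set $S$ has $|R_i|+|S|$ arcs, so the Steiner set $S_i$ of the optimum satisfies $|S_i|\le p'$. All terminals are reachable from $r$ in $G[R\cup\bigcup_iS_i]$. A search tree in this graph has at most
\[
k+\lceil k/\tau\rceil p'\le k+p'+\eps k\le(1+\eps)w(T)
\]
arcs.
\end{proof}

\section{Polynomial time preprocessing for Steiner trees}

In this section we prove Theorem~\ref{thm:threshold}. We may assume $p\le|V|$. Put
\[
q=\lceil\sqrt p\,\rceil+4,\qquad u=1-\frac1q,\qquad P=p+q,\qquad
\tau=\Bigl\lceil\frac{P}{\ee\,(1-4/q)\,\eps}\Bigr\rceil+2(P+1).
\]
Then $\tau=(p+O(\sqrt p))/(\ee\eps)+O(p)$, as the theorem requires.

\subsection{Algorithm description}

First connect and identify terminals at distance zero, at no cost. From then on, distinct terminals are at distance at least $1$, and further identifications of terminals preserve this. Below, $R$, $k=|R|$, and $d$ refer to the current graph.

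Suppose $k>\tau$, and let $b=\lfloor k/q\rfloor\ge1$. A \emph{star} $C=(v,s,Q)$ has a center $v\in V$, a sink $s\in R$, and a set $Q\subseteq R\setminus\{s\}$ with $1\le|Q|\le b$. Its weight is $w(C)=d(v,s)+\sum_{t\in Q}d(v,t)\ge1$. For a vector $x\ge0$ indexed by stars, let $\beta_t$ be the sum of $x_C$ over the stars with $t\in Q$.

\begin{lem}\label{lem:LP}
In polynomial time one can compute $x\ge0$ of polynomial support, and numbers $\alpha_t>0$ for $t\in R$, such that:
\begin{enumerate}
\item[(a)] $\sum_{t\in Q}\alpha_t\le w(C)$ for every star $C=(v,s,Q)$, with equality if $x_C>0$;
\item[(b)] $u\le\alpha_t\beta_t\le1$ for every $t\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
We maximize a piecewise linear version of $\sum_t\ln\beta_t-\sum_Cw(C)x_C$. Let $D$ be the largest distance. Put $y_0=0$, $y_1=1/(2D)$, and $y_j=y_{j-1}/u$ for $j\ge2$, up to the first index $J$ with $y_J>k$. Consider the linear program
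\[
\max\ \sum_{t,j}\frac{z_{tj}}{y_j}-\sum_Cw(C)x_C
\quad\text{subject to}\quad
\sum_jz_{tj}\le\beta_t,\quad0\le z_{tj}\le y_j-y_{j-1},\quad x\ge0 .
\]
Let $\alpha_t\ge0$ be the dual variable of the first constraint. The dual has polynomially many variables, and its only large family of constraints is the inequality in (a). To separate over these, try all $v$ and $s$, and choose the at most $b$ largest positive values $\alpha_t-d(v,t)$ with $t\ne s$. So the ellipsoid method finds optimal primal and dual solutions in polynomial time~\cite{GLS}.

Complementary slackness gives (a) and three implications. If $\alpha_t>0$, then $\beta_t=\sum_jz_{tj}$. If $z_{tj}>0$, then $\alpha_t\le1/y_j$. If $z_{tj}<y_j-y_{j-1}$, then $\alpha_t\ge1/y_j$.

Suppose $\alpha_t\beta_t>0$. The largest $j$ with $z_{tj}>0$ gives $\beta_t\le y_j\le1/\alpha_t$. Hence $\alpha_t\beta_t\le1$ for all $t$, and so
\[
\beta_t\le\sum_Cw(C)x_C=\sum_{t'}\alpha_{t'}\beta_{t'}\le k<y_J .
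\]
Thus there is a smallest $j$ with $z_{tj}<y_j-y_{j-1}$. It satisfies $\alpha_t\ge1/y_j$ and $\beta_t\ge y_{j-1}$. A star $(s,s,\{t\})$ shows that $\alpha_t\le D<1/y_1$, so $j\ge2$. Therefore $\alpha_t\beta_t\ge y_{j-1}/y_j=u$.
\end{proof}

\noindent\textbf{Algorithm 2.} While $k>\tau$, compute $x$ by Lemma~\ref{lem:LP} and let $X=\sum_Cx_C$. Draw a star $C=(v,s,Q)$ with probability $x_C/X$. Add shortest paths from $v$ to $Q\cup\{s\}$ to the partial solution $H$, and identify $Q\cup\{s\}$ into one terminal.

\subsection{Analysis}

We maintain a Steiner tree $T$ of the current graph with at most $p$ Steiner vertices, starting from the tree in Theorem~\ref{thm:threshold}. Consider one step. Let $W=w(T)>0$, and let $\delta_t$ be the least weight of an edge of $T$ at $t$. Primes denote values after the step.

To update $T$, take the terminals $t\in Q$ one at a time. Add a virtual edge $ts$, and delete the first edge of the previous path from $t$ to $s$. The deleted edge is not virtual, since no earlier virtual edge meets $t$. Contracting the virtual edges gives a tree $T'$ with the same Steiner vertices and $W-W'\ge\sum_{t\in Q}\delta_t$.

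Define the \emph{loss} of the step as $\lambda=\sum_{t\in Q}(\alpha_t-\delta_t)^+$. By Lemma~\ref{lem:LP}(a),
\begin{equation}\label{eq:pay}
w(C)\le W-W'+\lambda .
\end{equation}

\begin{lem}\label{lem:shares}
We have $\sum_{t\in R}(1-\delta_t/\alpha_t)^+\le P$.
\end{lem}

\begin{proof}
Consider the terminals with $\alpha_t>\delta_t$. Since $\alpha_t\le d(s,t)$ for every other terminal $s$, a lightest edge of $T$ at such a $t$ leads to a Steiner vertex. Group these terminals by that vertex, and split each group into as few parts of size at most $b+1$ as possible. There are at most $p+k/(b+1)\le P$ parts.

Let $Y$ be a part with Steiner vertex $v$, and let $s\in Y$ minimize $\alpha_s$. The star $(v,s,Y\setminus\{s\})$ gives $\sum_{t\in Y\setminus\{s\}}(\alpha_t-\delta_t)\le\delta_s$, and this is trivial if $Y=\{s\}$. Hence
\[
\sum_{t\in Y}\frac{\alpha_t-\delta_t}{\alpha_t}\le\frac{\delta_s}{\alpha_s}+\frac{\alpha_s-\delta_s}{\alpha_s}=1 .\qedhere
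\]
\end{proof}

\begin{lem}\label{lem:rates}
Let $\vartheta=1-(P+1)/\tau$. Conditioned on the earlier steps,
\[
X\,\E[\lambda]\le P,\qquad X\,\E[W-W']\ge u\vartheta k,\qquad X\,\E[k-k']\ge u\vartheta^2k^2/W .
\]
\end{lem}

\begin{proof}
A terminal $t$ lies in $Q$ with probability $\beta_t/X$. The first bound follows from $\beta_t\le1/\alpha_t$ and Lemma~\ref{lem:shares}.

Root $T$ at a terminal $r$, and let all sums below range over $t\in R\setminus\{r\}$. Each such $t$ has its own parent edge, so $\sum\delta_t\le W$. Let $a_t=\min\{1,\delta_t/\alpha_t\}$. Lemma~\ref{lem:shares} gives $\sum a_t\ge k-1-P\ge\vartheta k$. Since $\beta_t\ge u/\alpha_t$, we get $X\,\E[W-W']\ge\sum\beta_t\delta_t\ge u\vartheta k$. Finally, by Cauchy--Schwarz and $\sqrt{\delta_t/\alpha_t}\ge a_t$,
\[
X\,\E[k-k']\ge u\sum\frac1{\alpha_t}\ge\frac uW\Bigl(\sum\sqrt{\delta_t/\alpha_t}\Bigr)^2\ge\frac{u\vartheta^2k^2}W .\qedhere
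\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
We may assume that the loop is entered. Let $\sigma=u\tau$, and define
\[
\psi(z)=\frac{\ln(z/\sigma)}z\quad(\sigma\le z\le\ee\sigma),\qquad\psi(z)=\frac1{\ee\sigma}\quad(z\ge\ee\sigma).
\]
This function is nonnegative, nondecreasing, differentiable, and concave. For $k\ge\tau$ it satisfies
\begin{equation}\label{eq:psi}
k^2\psi'(k)+k\psi(uk)\ge1+\ln u .
\end{equation}
Indeed, for $k\le\ee\sigma$ the first term is $1-\ln(k/\sigma)$ and the second is at least $\ln(uk/\sigma)$. For $k>\ee\sigma$ the second term is at least $\ee\sigma\,\psi(u\ee\sigma)=(1+\ln u)/u$.

We use the potential $\Phi=W\psi(k)$. In every step $k'\ge k-b\ge uk\ge\sigma$. By concavity and monotonicity,
\[
\Phi-\Phi'=W\bigl(\psi(k)-\psi(k')\bigr)+(W-W')\psi(k')\ge W\psi'(k)(k-k')+(W-W')\psi(uk).
\]
Lemma~\ref{lem:rates} and \eqref{eq:psi} now give $X\,\E[\Phi-\Phi']\ge u\vartheta^2(1+\ln u)$, while $X\,\E[\lambda]\le P$.

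The potential is nonnegative. It starts at no more than $W_0/(\ee u\tau)$, where $W_0$ is the weight of the original tree. Summing over the fewer than $|V|$ steps, the total loss $\Lambda$ satisfies
\[
\E[\Lambda]\le\frac{P\,W_0}{\ee\,\tau\vartheta^2\,u^2(1+\ln u)}\le\frac{P\,W_0}{\ee\,(\tau-2(P+1))(1-4/q)}\le\eps W_0 .
\]
Here we used $\vartheta^2\ge1-2(P+1)/\tau$, $u^2\ge1-2/q$, and $\ln u\ge-2/q$. The final tree completes $H$ to a solution. So by \eqref{eq:pay}, the value of $H$ is at most $W_0+\Lambda$.
\end{proof}

Since $\Lambda\ge0$, running the algorithm with $\eps/1.01$ gives value at most $(1+\eps)W_0$ with constant probability, by Markov's inequality. We can then finish with~\cite{Fuchs}, and handle bounded $p$ by enumeration. As $2^{1.01/\ee}<1.3$, this gives a randomized scheme with running time $1.3^{p/\eps}\,2^{O(p)}n^{O(1)}$.

\subsection{Refuting a smaller constant}

Trevisan~\cite{Trevisan} proved that, for large constant $B$, \SC{} with sets of size at most $B$ is $\mathsf{NP}$-hard to approximate within $\ln B-O(\ln\ln B)$.

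\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
Choose $\eta\in(0,1)$ so small that $\mu=(1+\eta)^2\gamma$ satisfies $\ln(1/\mu)>1+\eta$. Let $B$ be a large constant, and let $\eps$ be small in terms of $\eta$ and $B$. Suppose that the algorithm exists.

Take a \SC{} instance with $N$ elements, sets of size at most $B$, and optimum $p$. Then $N\le Bp$. Replace each element by $\lfloor p/((1+\eta)\eps N)\rfloor$ copies. As $\eps$ is small, the new family $\cF$ has $N'$ elements, where
\[
\frac p{(1+\eta)^2\eps}\le N'\le\frac p{(1+\eta)\eps}.
\]
Run the algorithm on $G(\cF)$, whose optimum is $N'+p$. By Markov's inequality, with probability at least $\eta/(1+\eta)$ the value of its output $H$ exceeds the optimum by at most $(1+\eta)\eps(N'+p)\le(1+\eta)p$. Assume that this happens.

Let $\mathcal A$ consist of the sets joined to a terminal by an edge of $H$. Every copy of an element not covered by $\mathcal A$ is isolated in $H$. So $\mathcal A$ misses at most a fraction $\gamma p/(\eps N')\le\mu$ of the elements. By Observation~\ref{obs:cover}, an optimal completion of $H$ yields a cover that contains $\mathcal A$ and has at most $p+(1+\eta)p$ sets. If $p'\le p$ is the optimum for the missed elements, it follows that
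\[
|\mathcal A|\le(p-p')+(1+\eta)p .
\]

Repeat this on the missed elements, for $j=\lceil\ln B/\ln(1/\mu)\rceil$ rounds in all, or until none remain. At most $N/B\le p$ elements are left, and we cover each by one set. The terms $p-p'$ telescope, so we use at most $(2+(1+\eta)j)\,p$ sets.

As $j$ is constant, we can try all sequences of intermediate optima in polynomial time, and all rounds succeed with constant probability. The approximation ratio is $\frac{1+\eta}{\ln(1/\mu)}\ln B+O(1)$. For large $B$ this beats Trevisan's bound, so $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\section{Refuting faster approximation schemes}

We use Dinur's PCP theorem~\cite{Dinur}, followed by the linear size occurrence reduction of~\cite{PY}. Together they give constants $\rho>0$ and $\Delta$ and a polynomial time reduction with the following properties. A 3-CNF formula of size $m_0$ is mapped to one with $m\le m_0(\log m_0)^{O(1)}$ clauses, in which each variable occurs at most $\Delta$ times. Satisfiable formulas stay satisfiable. In the image of an unsatisfiable formula, every assignment violates at least $\rho m$ clauses. Under SH, these two cases cannot be distinguished in time $2^{O(m^{1-\delta})}$ for any $\delta>0$.

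For parts (1) and (2), let $g=\lceil m^{1/(1+s)}\rceil$, and split the clauses into $g$ groups of size at most $2m/g$. Below we always stop the hypothetical scheme at its time bound and check its output.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
We build a set family $\cF$. There is an element $i$ for each group. There is also an element $(x,i,j)$ for each variable $x$ and each ordered pair of distinct groups containing $x$. In total there are $N=\Theta(m)$ elements. For each group $i$, and each assignment to its variables that satisfies its clauses, we create a set. It contains $i$, the elements $(x,i,j)$ with $x$ true, and the elements $(x,j,i)$ with $x$ false. The construction takes time $2^{O(m/g)}m^{O(1)}$.

A satisfying assignment gives a cover with $g$ sets. Conversely, in a cover with $g+h$ sets, at least $g-h$ groups contribute exactly one set. The assignments of these groups agree. Indeed, if $x$ were false in $i$ and true in $j$, then $(x,i,j)$ would be uncovered. So some assignment violates at most $2hm/g$ clauses, and $h\ge\rho g/2$ in the unsatisfiable case.

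By Observation~\ref{obs:cover}, running the scheme on $G(\cF)$ with $p=g$ and $\eps=\rho g/(3(N+g))$ distinguishes the two cases. Here $1/\eps=\Theta(m/g)=\Theta(p^s)$ and $p/\eps=O(m)$. The total time is $2^{O(m^{1-\delta}+m^{s/(1+s)})}m^{O(1)}$, contradicting SH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Split the variables, too, into $g$ groups, each of size at most $4m/g$. We build a graph with unit weights.
\begin{itemize}
\item Each of the $2g$ groups has a \emph{hub}, which is a terminal paired with itself.
\item Each occurrence $o$ of a literal has a terminal pair $t_o,t'_o$. Both vertices are adjacent to the hub of the clause of $o$ and to the hub of the variable of $o$.
\item Each clause has a \emph{test vertex}, adjacent to $t_o$ for all occurrences $o$ in the clause. It is paired with the hub of the clause.
\item For each positive occurrence $o$ and negative occurrence $\bar o$ of the same variable, there is a test vertex adjacent to $t_o$ and $t_{\bar o}$. It is paired with the hub of the variable.
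\end{itemize}
There are $N=\Theta(m)$ vertices, all of them terminals. So a solution with $c'$ components has weight $N-c'$.

Given a satisfying assignment, attach $t_o$ and $t'_o$ to the clause hub if $o$ is true, and to the variable hub otherwise. Every test vertex then has a neighbor attached to its own hub. This gives a solution with $2g$ components.

Conversely, take any solution. Each test vertex lies in a component with a hub. So does each $t_o$ and $t'_o$, since it has a neighbor in the solution. Hence there are $2g-h$ components for some $h\ge0$. Call a hub \emph{alone} if it is the only hub in its component. At most $2h$ hubs are not alone.

Call $o$ \emph{claimed} if the hub of its clause is alone and lies in the component of $t_o$. By the test vertices, each clause whose hub is alone has a claimed occurrence, and no variable whose hub is alone has claimed occurrences of both signs. Set these variables so that their claimed occurrences are true. A violated clause must have a hub that is not alone, or contain a variable whose hub is not alone. So at most $2h\cdot4\Delta m/g$ clauses are violated, and $h\ge\rho g/(8\Delta)$ in the unsatisfiable case.

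The scheme with $p=0$, $c=2g$, and $\eps=\rho g/(9\Delta N)$ therefore distinguishes the two cases. As $1/\eps=\Theta(c^s)$ and $c/\eps=O(m)$, this contradicts SH.
\end{proof}

The last part merges the sets of a cover into a constant number of groups, a device familiar from exact algorithms for \SC{} (see, e.g.,~\cite{BK}).

\begin{proof}[Proof of Theorem~\ref{thm:lower}(3)]
We must decide whether a family $\cF$ of $m$ sets has a cover of size at most $t\le N$. Fix $q\ge4$ and let $p=q+1$. Call a set of elements \emph{small} if it has size at most $2N/q$. There are at most $2^{h(2/q)N}$ small sets, where $h$ is the binary entropy function. By dynamic programming, compute for each small set the least number of members of $\cF$ that cover it.

Try all sequences $t_1,\dots,t_p$ of nonnegative integers with sum at most $t$. Let $\cF_i$ consist of the small sets that can be covered by at most $t_i$ members of $\cF$, together with all of $\cF$ if $t_i\ge1$. Add a new element $i$ to every member of $\cF_i$, and let $\cF'=\bigcup_i\cF_i$.

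A cover of all $N+p$ elements by $p$ members of $\cF'$ uses one set from each $\cF_i$. It therefore gives a cover by at most $t$ members of $\cF$. Conversely, shrink such a cover to a partition. Merge its parts of size below $N/q$ greedily into small sets, all but one of size at least $N/q$. At most $p$ parts remain, so for some sequence $\cF'$ has a cover of size $p$.

By Observation~\ref{obs:cover}, the scheme decides this on $G(\cF')$ with $\eps=1/(N+2p+1)$. The total time is $N^{O(q)}2^{o(N)}(2^{h(2/q)N}m)^{O(a+1)}$. The claim follows by taking $q$ large.
\end{proof}

\section{Conclusions and open problems}

Under SH, the best exponent is $(p/\eps)^{1\pm o(1)}$ for \ST{} and \UD{}, and $((p+c)/\eps)^{1\pm o(1)}$ for \SF{}. Our results leave the following questions open.
\begin{itemize}
\item Theorem~\ref{thm:sub} saves an unbounded factor in the exponent for fixed $\eps$, and Theorem~\ref{thm:lower}(3) gives evidence against such a saving for fixed $p$. Is a saving possible when $p$ and $1/\eps$ are polynomially related?
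\item Does Theorem~\ref{thm:sub} extend to forests or to unweighted digraphs?
\item Can the threshold of Theorem~\ref{thm:threshold} be reached deterministically, and what is the threshold for \SF{}?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BK} A. Bj\"orklund and P. Kaski. The asymptotic rank conjecture and the set cover conjecture are not both true. STOC 2024.
\bibitem{BCKN} H. L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.
\bibitem{BD} A. Borchers and D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.} 26(3), 1997.
\bibitem{BGRS} J. Byrka, F. Grandoni, T. Rothvoss, and L. Sanit\`a. Steiner tree approximation via iterative randomized rounding. \emph{J. ACM} 60(1), 2013.
\bibitem{CMZ} L. Chen, Y. Mao, and G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.
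\bibitem{CHK} M. Cygan, M. M. Halld\'orsson, and G. Kortsarz. Tight bounds on subexponential time approximation of set cover and related problems. arXiv:2008.05374, 2020.
\bibitem{CKW} M. Cygan, \L. Kowalik, and M. Wykurz. Exponential-time approximation of weighted set cover. \emph{Inf. Process. Lett.} 109(16), 2009.
\bibitem{Dinur} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.
\bibitem{DW} S. E. Dreyfus and R. A. Wagner. The Steiner problem in graphs. \emph{Networks} 1(3), 1971.
\bibitem{source} P. Dvo\v{r}\'ak, A. E. Feldmann, D. Knop, T. Masa\v{r}\'ik, T. Toufar, and P. Vesel\'y. Parameterized approximation schemes for Steiner trees with small number of Steiner vertices. \emph{SIAM J. Discrete Math.} 35(1):546--574, 2021. arXiv:1710.00668.
\bibitem{EG} E. Eisenberg and D. Gale. Consensus of subjective probabilities: the pari-mutuel method. \emph{Ann. Math. Statist.} 30(1), 1959.
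\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4), 1998.
\bibitem{survey} A. E. Feldmann, Karthik C. S., E. Lee, and P. Manurangsi. A survey on approximation in parameterized complexity: hardness and algorithms. ECCC TR20-086, 2020.
\bibitem{FLPS} F. V. Fomin, D. Lokshtanov, F. Panolan, and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM} 63(4), 2016.
\bibitem{Fuchs} B. Fuchs, W. Kern, D. M\"olle, S. Richter, P. Rossmanith, and X. Wang. Dynamic programming for minimum Steiner trees. \emph{Theory Comput. Syst.} 41(3), 2007.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HM} M. Hajiaghayi and D. Mittal. Weighted Steiner tree in subexponential time. arXiv:2612.02338, 2026.
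\bibitem{HKM} R. Hu\v{s}ek, D. Knop, and T. Masa\v{r}\'ik. Approximation algorithms for Steiner tree based on star contractions: a unified view. arXiv:2002.03583, 2020.
\bibitem{KT} R. Krauthgamer and O. Trabelsi. The Set Cover Conjecture and subgraph isomorphism with a tree pattern. STACS 2019.
\bibitem{SH} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{Ned} J. Nederlof. Fast polynomial-space algorithms using M\"obius inversion: improving on Steiner tree and related problems. ICALP 2009.
\bibitem{openai} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43(3), 1991.
\bibitem{RZ} G. Robins and A. Zelikovsky. Tighter bounds for graph Steiner tree approximation. \emph{SIAM J. Discrete Math.} 19(1), 2005.
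\bibitem{Trevisan} L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. STOC 2001.
\end{thebibliography}

\end{document}
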